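\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\bT}{\mathbb{T}}

\title{Global evolution and end point of scaled membranes at large $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large $D$ membrane equations are known to reduce, in a scaling limit, to the `black brane' equations of Emparan, Suzuki and Tanabe. The reduction applies to a solution only while the scaled fields remain of order unity. The evidence that they do so throughout the Gregory-Laflamme instability has been numerical. In this note we prove it, for branes of any dimension on any flat torus and for arbitrary smooth initial data. Every solution of the scaled equations exists forever, obeys the membrane equations up to an error of order $1/D$ uniformly in time, and converges in its rest frame to a single static membrane. For generic data this end point is stable. For an unstable black string of any length it is the unique non uniform string with one blob.
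\end{abstract}

\section{Introduction}

Beginning with \cite{EST13}, Emparan, Suzuki, Tanabe and their collaborators have shown that $1/D$ is a useful expansion parameter in black hole physics. Two non gravitational descriptions of horizon dynamics grew out of this work (see \cite{review} for a review).

One is the membrane paradigm of \cite{memb1,memb2,memb3}, in which the black hole is replaced by a hypersurface in flat space that carries a velocity field. The other is the pair of `black brane' equations of \cite{EST15}, which govern the mass and momentum densities of a black $p$ brane on distances of order $1/\sqrt D$. Dandekar, Mazumdar, Minwalla and Saha \cite{DMMS} showed that the second description is a scaling limit of the first. They concluded that scaled membranes capture the Gregory-Laflamme instability \cite{GL} together with its end point. Their limit was later extended to backgrounds with a cosmological constant \cite{AdSmemb}.

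The result of \cite{DMMS} is an identity between equations. It holds for a solution only as long as the scaled radius $y=\log m$, where $m$ is the mass density, remains bounded along with the velocity and the derivatives of both. This is not automatic, because the instability drains mass from the necks of the brane. If $m$ approached zero, at a finite or an infinite time, the membrane would leave the scaling regime.

For this part of the argument \cite{DMMS} relies on the simulations of \cite{EST15}, which have been extended to two branes \cite{RV} and to higher orders in $1/D$ \cite{phases}. The analytic results on the approach to the end point are, to our knowledge, perturbative in the non uniformity \cite{phases,Miyamoto}. It is also noted in \cite{EST15} that for long strings the numerics may not distinguish a final state with several blobs from a long lived transient.

In this note we promote the result of \cite{DMMS} to a statement about solutions, valid for all time. Let the brane wrap any flat torus $\bT$ of any dimension $p\ge1$, held fixed in scaled coordinates. We prove the following for smooth initial data of any size.
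\begin{enumerate}
\item[(i)] The scaled equations have a solution for all $t\geq0$. The fields and all their derivatives are bounded uniformly in time.
\item[(ii)] The corresponding membrane obeys the membrane equations up to an error of relative order $1/D$, uniformly for $0\le t<\infty$. On any finite time interval it can be corrected so as to obey them to any given order in $1/D$.
\item[(iii)] In its rest frame the solution converges, with all derivatives, to one static solution.
\item[(iv)] Outside a meagre set of initial data\footnote{That is, a set contained in a countable union of closed sets with empty interior. Its complement is dense. We call data in the complement generic.} the end point is stable, in the sense of \eqref{stable} below.
\item[(v)] A black string of scaled length $L\le2\pi$ always becomes uniform. For every $L>2\pi$, generic data end on the static string with exactly one blob. At given mass this string is unique up to translations.
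\end{enumerate}

The closest mathematical work concerns the quantum Navier-Stokes equations, which in the isothermal case differ from ours by the sign of the pressure. For positive pressure and $p=2,3$, Huang, Meng and Zhang \cite{HMZ}, building on \cite{Jungel,Haspot}, proved global existence by bounding a velocity by $\sqrt{\log(1/m)}$. Our finite time argument uses a bound of the same type, which we obtain for every $p$ from a maximum principle. The harder problem is to bound $m$ from below uniformly in time. This was left open in \cite{HM} even for positive pressure, where there is no instability. We solve it for scaled membranes in section 3.

\section{Scaled membranes at finite times}

\subsection{The scaled equations}

At leading order an uncharged membrane with unit velocity $U$ and extrinsic curvature $K_{AB}$ obeys \cite{memb1,memb2}
\begin{equation}\label{memb}
\hat\nabla\cdot U=0,\qquad
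\left[\frac{\hat\nabla^2U_A}{\mK}-\frac{\hat\nabla_A\mK}{\mK}+U^BK_{BA}-U\cdot\hat\nabla U_A\right]\mathcal P^A_C=0 .
\end{equation}
Here $\hat\nabla$ is the world volume connection, $\mK=K^A_A$, and $\mathcal P$ projects orthogonally to $U$. Put $n=D-p-2$ and $h=1/n$, and write flat space as
\[
ds^2=-dt^2+dr^2+h\,dx^adx^a+r^2d\Omega_n^2,\qquad x\in\bT .
\]
A scaled membrane is a surface $r=1+h\,y(t,x)$ with $U$ proportional to $\partial_t+u^a\partial_a$. From now on $\nabla$, $\Delta$ and all contractions refer to $\delta_{ab}$, and $\int$ denotes the integral over $\bT$. We define
\begin{gather*}
m=\psi^2=e^y,\qquad v=u+\nabla y,\qquad \sigma_{ab}=\partial_{(a}u_{b)}=\tfrac12(\partial_au_b+\partial_bu_a),\\
Q=\Delta y+\tfrac12|\nabla y|^2+y=\frac{2\Delta\psi}{\psi}+y,\\
D_t=\partial_t+u\cdot\nabla,\qquad \mA=\Delta+\nabla y\cdot\nabla,\qquad \mL=D_t-\mA .
\end{gather*}
Note that $m\mA\phi=\nabla\cdot(m\nabla\phi)$ and that $\mK=n-Q+O(h)$.

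The result of \cite{DMMS} is that, as $h\to0$, the scalar equation in \eqref{memb} and $n$ times the $a$ components of the vector equation become
\begin{equation}\label{Lform}
\mL y=-|\nabla y|^2-\nabla\cdot v,\qquad \mL v=\nabla y .
\end{equation}
The other components impose no further condition. The omitted terms are $h$ times a smooth function of $h$ and of finitely many derivatives of $y$ and $u$.\footnote{For $\mu,\nu,\rho\in\{t,a\}$, the world volume quantities $hg^{ab}$, $g^{t\mu}$, $\Gamma^\rho_{\mu\nu}/h$, $K_{\mu\nu}/h$, $U_a/h$, $(U_t+1)/h$, $\mK-n$ and $n\,\partial_\mu\log r$ are all smooth at $h=0$. It follows that $\hat\nabla\cdot U$, and $n$ times the bracket in \eqref{memb}, are smooth there too.} With $p_a=mv_a$, \eqref{Lform} is equivalent to the black brane equations of \cite{EST15},
\begin{equation}\label{bb}
\partial_tm-\Delta m=-\nabla\cdot(mv),\qquad
\partial_t(mv)-\Delta(mv)=\nabla m-\nabla\cdot(mv\otimes v).
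\end{equation}
It is also equivalent to their fluid form \cite{hydro},
\begin{equation}\label{fluid}
\partial_tm+\nabla\cdot(mu)=0,\qquad mD_tu=2\nabla\cdot(m\sigma)+m\nabla Q .
\end{equation}
For any function $\phi$ we then have
\begin{equation}\label{rule}
\frac{d}{dt}\int m\phi=\int mD_t\phi=\int m\mL\phi .
\end{equation}
Constant shifts of $y$ and Galilean boosts are symmetries. We use them to fix the conserved mass and momentum to $\int m=1$ and $\int mu=\int mv=0$.

The system \eqref{bb} is a semilinear heat equation on the region $m>0$. We use the standard local theory of such systems (see chapter 15 of \cite{Taylor}). Let
\[
Z(t)=\max|y|+\max|v| .
\]
Data in the Sobolev space $H^s$, $s>p/2+1$, have a unique solution. It is smooth for $t>0$, depends smoothly on the data, and can be continued as long as $Z$ is bounded. A bound on $Z$ over $[t-\tau,t]$ bounds every derivative of the solution at time $t$. Our task is therefore to bound $Z$.

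Below, $C$ and $c$ are positive constants that may change from line to line, $X_\pm=\max(\pm X,0)$, and $|B|$ is the volume of a set $B$.

\subsection{A maximum principle}

We first show that for every $T$
\begin{equation}\label{finite}
Z(t)\le C\big(Z(0),T\big)\qquad\text{for }0\le t\le T .
\end{equation}
It follows directly from \eqref{Lform} that
\begin{equation}\label{maxp}
\mL\left(y+\frac{|v|^2}{1+t}\right)
=-\left|\nabla y-\frac{v}{1+t}\right|^2-\nabla\cdot v-\frac{2|\nabla v|^2}{1+t}\le\frac{p\,(1+t)}8 ,
\end{equation}
where we have used $|\nabla\cdot v|\le\sqrt p\,|\nabla v|$. By the maximum principle $y+|v|^2/(1+t)$ is bounded above for $t\le T$. This bounds $y$ from above. It also gives
\begin{equation}\label{vlog}
|v|^2\le C_T\,\ell(t),\qquad \ell(t)=1+\max_{[0,t]\times\bT}y_- .
\end{equation}

To bound $\ell$, suppose that $|v|\le V$ between times $t$ and $t+\tau$. Let $w$ solve the linear equation $\partial_tw-\Delta w=-\nabla\cdot(vw)$ with $w=1$ at time $t$. The gradient of the heat kernel at time $\tau$ has $L^1$ norm at most $C/\sqrt\tau$, so Duhamel's formula gives
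\[
\sup|w-1|\le CV\sqrt\tau\,\sup|w| .
\]
Hence $w\ge\frac12$ if $\tau\le c/V^2$. By comparison $m\ge w\min m(t)$, so the minimum of $m$ can at most halve in a time $c/V^2$. Iterating this statement and using \eqref{vlog}, we find for any $\tau$ with $t+\tau\le T$
\[
\ell(t+\tau)\le\ell(t)+1+c^{-1}C_T\,\tau\,\ell(t+\tau).
\]
For $\tau\le c/(2C_T)$ this gives $\ell(t+\tau)\le2\ell(t)+2$. Finitely many such steps cover $[0,T]$. This proves \eqref{finite}, and so every solution exists for all time.

\section{Scaled membranes at late times}

The bound \eqref{finite} grows with $T$, and so allows the necks to pinch off at infinite time. We now rule this out. Entropy production forces the late time motion to be rigid wherever there is mass. We will show that a rigidly moving piece of membrane cannot have an edge at which $m$ vanishes. In this section constants may depend on the solution, but never on time.

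\subsection{Entropy and static solutions}

Define
\begin{equation}
F=\int m\left(\tfrac12|\nabla y|^2-y\right),\qquad E=F+\tfrac12\int m|u|^2 .
\end{equation}
The quantity $-E$ is the $1/D$ correction to the horizon entropy \cite{entropy}. As $\delta F/\delta m=-Q-1$, \eqref{fluid} implies
\begin{equation}\label{second}
\frac{dE}{dt}=-2\int m|\sigma|^2 .
\end{equation}
The Jensen and Sobolev inequalities give $\int my\le C\log\|\psi\|_{H^1}+C\le\frac14\int m|\nabla y|^2+C$. Therefore
\begin{equation}\label{energy}
\int m\left(|u|^2+|v|^2+|\nabla y|^2+|y|\right)\le C,\qquad \int_0^\infty\!dt\int m|\sigma|^2\le C .
\end{equation}
Next, \eqref{rule} gives $\frac{d}{dt}\int\frac12m|v|^2=\int m(v\cdot\nabla y-|\nabla v|^2)$. With no sum on $a$, we also have $\partial_a^2y=\partial_av_a-\sigma_{aa}$ and, after an integration by parts,
\begin{equation}\label{fisher}
\int m(\partial_a^2y)^2=\int\left(4(\partial_a^2\psi)^2+\frac43\,\frac{(\partial_a\psi)^4}{\psi^2}\right).
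\end{equation}
Combining these relations with \eqref{energy}, we obtain for all $\tau\geq 0$
\begin{equation}\label{H2}
\int_\tau^{\tau+1}dt\left(\int m|\nabla v|^2+\|\psi\|_{H^2}^2\right)\le C .
\end{equation}

Let $\mS$ be the set of smooth $y$ with unit mass and constant $Q$. Together with $u=0$ these are the static solutions. The set $\mS$ is compact in $C^\infty$. To see this, differentiate $Q$ twice along any unit vector $e$:
\begin{equation}\label{diffQ}
\mA\,\partial_ey+\partial_ey=0,\qquad \mA\,\partial_e^2y+|\nabla\partial_ey|^2+\partial_e^2y=0 .
\end{equation}
At a minimum of $\partial_e^2y$ the second equation gives $(\partial_e^2y)^2+\partial_e^2y\le0$. So $\partial_e^2y\ge-1$ everywhere. For each period $z$ of the torus Taylor's theorem then gives $|z\cdot\nabla y|\le|z|^2/2$. This bounds $\nabla y$, and the unit mass bounds $y$. The constant $Q$ is the average of $\frac12|\nabla y|^2+y$, so it is bounded as well. Elliptic regularity now bounds all derivatives. In particular there are constants with
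\begin{equation}\label{c0}
0<c_0\le m\le c_1\qquad\text{on }\mS .
\end{equation}

\subsection{A moment inequality}

Motivated by \eqref{maxp}, we set
\[
H=y+|v|^2,\qquad k=p+3,\qquad g_N(H)=\min(H_+,N)^k,\qquad f_N(H)=\int_0^Hg_N .
\]
We claim that there are $\delta>0$ and $C$, depending only on $\bT$, with the following property. For $k\le R<N$ and $\epsilon\ge0$,
\begin{equation}\label{moment}
\big|\{m>\epsilon,\ H>R\}\big|\le\delta
\quad\Longrightarrow\quad
\frac{d}{dt}\int mf_N+\int mg_N\le C\left(R^k+\epsilon N^k\right).
\end{equation}
When $\epsilon=0$ we may take $N=\infty$ and omit the last term.

We drop the subscript $N$. By \eqref{Lform}, $\mL H=2v\cdot\nabla y-|\nabla y|^2-\nabla\cdot v-2|\nabla v|^2$. We insert this in \eqref{rule} and integrate the term $2g\,v\cdot\nabla m$ by parts. The result is
\begin{align}
\frac{d}{dt}\int mf
&=-\int mg\left(|\nabla y|^2+2|\nabla v|^2+3\nabla\cdot v\right)-\int mg'\left(|\nabla H|^2+2v\cdot\nabla H\right)\label{dtf}\\
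&\le-I+\frac{9p}8\int mg+2\int mg'|v|^2,\nonumber
\end{align}
where
\[
I=\int mg|\nabla y|^2+\frac12\int mg'|\nabla H|^2 .
\]
Since $|v|^2\le H_++y_-$, Young's inequality gives $g'|v|^2\le2kg+y_-^k$. The function $my_-^k$ is bounded. With $C_1=9p/8+4k$ we conclude that
\begin{equation}\label{mom1}
\frac{d}{dt}\int mf+I\le C_1\int mg+C .
\end{equation}

Now consider
\[
w=(\psi-\sqrt\epsilon)_+\,(\sqrt g-R^{k/2})_+ ,
\]
which vanishes outside the set in \eqref{moment}. Where $H>R$ we have $g'/g\le k/R\le1$. It follows that $\int|\nabla w|^2\le I$. The H\"older and Sobolev inequalities give $\int w^2\le C\delta^\alpha\int(|\nabla w|^2+w^2)$ for some $\alpha>0$. We can therefore fix $\delta$ so that $3(C_1+1)\int w^2\le I$. Finally,
\[
\psi\sqrt g\le w+\psi R^{k/2}+\sqrt\epsilon\,N^{k/2} ,
\]
so that $(C_1+1)\int mg\le I+C(R^k+\epsilon N^k)$. Adding this to \eqref{mom1} proves \eqref{moment}.

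\subsection{Late time limits do not pinch off}

Moments are useful because they make $m$ continuous. Suppose that $m\ge0$ has unit mass, solves the first equation of \eqref{bb} in the sense of distributions for $0<t<1$, and satisfies
\begin{equation}\label{v2k}
\int_0^1dt\int m|v|^{2k}\le C .
\end{equation}
Then $m$ is H\"older continuous for $t\ge\tau>0$, with a norm that depends only on $C$ and $\tau$.

Indeed, if $m\in L^q$ in spacetime, then $mv\in L^{q'}$ with $1/q'\le1/q+1/(2k)$. In Duhamel's formula $mv$ is convolved with the gradient of the heat kernel. This lowers the reciprocal exponent by any amount less than $1/(p+2)$, and yields a H\"older continuous function once $q'>p+2$. As $2k>2(p+2)$, finitely many steps starting from $q=1$ suffice.

We now prove the key statement. Suppose that $s_N\to\infty$ and that
\begin{equation}\label{good}
\int_{s_N}^{s_N+1}dt\int mg_N(H)\le C\qquad\text{as }N\to\infty .
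\end{equation}
\emph{Then a subsequence of $m(s_N+t,x)$ converges in $L^1((0,1)\times\bT)$, and for almost every $t$ the limit is $e^y$ with $y\in\mS$.}

\paragraph{Passing to the limit.}
By \eqref{energy} and \eqref{H2}, $m$ and $mv$ are bounded in $L^2_tW^{1,1}_x$. By \eqref{bb} their time derivatives are bounded in a negative Sobolev space. The Aubin-Lions lemma gives a subsequence along which both converge in $L^1$ and almost everywhere. By interpolation with \eqref{H2}, $\psi$ converges in $L^2_tH^1_x$, and its limit lies in $L^2_tH^2_x$. In particular $\nabla m$ converges in $L^1$. The field $v$ converges almost everywhere on the set where the limit of $m$ is positive. We define its limit to be zero elsewhere.

The limit clearly solves the first equation of \eqref{bb}. For the second we truncate the velocity, as in \cite{LV}. Before the limit is taken, any function $\phi(v)$ obeys
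\[
\partial_t(m\phi)+\nabla\cdot(mv\phi)-\Delta(m\phi)=m\mL\phi
=\frac{\partial\phi}{\partial v_a}\,\partial_am-m\,\frac{\partial^2\phi}{\partial v_a\partial v_b}\,\nabla v_a\cdot\nabla v_b .
\]
Take $\phi$ to be a component of $v$, smoothly cut off at $|v|\sim\Lambda$. By \eqref{H2} the last term is at most $C/\Lambda$ in $L^1$. The other terms pass to the limit by dominated convergence, because the limit of $\nabla m$ vanishes almost everywhere on the set where that of $m$ does. Sending $\Lambda\to\infty$ gives the second equation of \eqref{bb}.

For the rest of this subsection all fields denote the limits. Since $|v|^2\le H_++y_-$, Fatou's lemma and \eqref{good} give \eqref{v2k}. So $m$ is continuous, and the spacetime region $\Omega=\{m>0\}$ is open.

\paragraph{Rigid motion.}
On $\Omega$ we put $u=v-\nabla y$ and $\Sigma_{ab}=\partial_{(a}(mu_{b)})-u_{(a}\partial_{b)}m$. Substituting $mv=mu+\nabla m$ in \eqref{bb} gives, in the sense of distributions,
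\begin{equation}\label{weakfluid}
\partial_t(mu)+\nabla\cdot(mu\otimes u)=2\nabla\cdot\Sigma+\nabla(mQ)-Q\nabla m .
\end{equation}
Along the subsequence $\psi u$ converges weakly and $\nabla\psi$ strongly in $L^2$. So $\Sigma$ is the limit of $m\sigma$, which is zero by \eqref{energy}.

Consider the product of a time interval and a ball, with closure inside $\Omega$. There $1/m$ is bounded and has a square integrable gradient, so $\Sigma=0$ implies $\partial_{(a}u_{b)}=0$. Thus $u$ is a Killing field. It is divergence free and affine in $x$, and by \eqref{energy} its coefficients are bounded in time. It follows that $\partial_tm=-u\cdot\nabla m$ is square integrable.

We may therefore test \eqref{weakfluid} against $\zeta/m$, for any smooth vector field $\zeta$ supported in this region. The terms with derivatives of $m$ cancel, and we are left with
\[
\partial_tu+u\cdot\nabla u=\nabla Q .
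\]
The left hand side is affine in $x$, so all third spatial derivatives of $Q$ vanish. Countably many such regions cover $\Omega$. Hence, for almost every $t$, both $u$ and $Q$ are locally polynomials on $\{x:m(t,x)>0\}$, and $\int m|v|^{2k}$ is finite. Fix such a time. Where it is positive, $\psi$ is smooth, since it solves
\begin{equation}\label{psieq}
\Delta\psi=\left(\tfrac12Q-\log\psi\right)\psi .
\end{equation}

\paragraph{Absence of an edge.}
Suppose that $m$ vanishes somewhere. On the covering space $\mathbb R^p$ choose an open ball $B$, of radius $\rho$, on which $m>0$ and which has a zero $x_0$ of $m$ on its boundary. On $B$ the fields $u$ and $Q$ are polynomials, and so are bounded. Therefore $\int_Bm|\nabla y|^{2k}<\infty$, which says that $m^{1/(2k)}\in W^{1,2k}(B)$. Morrey's inequality gives
\begin{equation}\label{flat}
m(x)\le C|x-x_0|^{2k-p}=C|x-x_0|^{p+6}\qquad\text{in }B .
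\end{equation}

A barrier of Hopf-V\'azquez type \cite{Vazquez} shows that $m$ cannot vanish this fast. By \eqref{psieq}, $\Delta\psi\le\Theta(\psi)$ in $B$, where $\Theta(z)=(C_2-\log z)z$. We take $C_2$ so large that $\Theta$ is increasing on $[0,\max\psi]$. Let $d$ be the distance to $\partial B$, and let $a$ be the smaller of $1$ and the minimum of $\psi$ at $d=\rho/2$. On the shell $0<d<\rho/2$ put
\[
\varphi=\eta\,(e^{\kappa d}-1),\qquad \eta=a\,e^{-\kappa\rho/2}.
\]
Using $-z\log z\le1$ we find
\[
\Delta\varphi\ge\eta e^{\kappa d}\left(\kappa^2-\frac{2p\kappa}\rho\right),\qquad
\Theta(\varphi)\le\eta e^{\kappa d}\left(C_2-\log a+\frac{\kappa\rho}2+1\right).
\]
So $\Delta\varphi>\Theta(\varphi)$ when $\kappa$ is large. On both boundaries of the shell $\varphi\le\psi$. At a positive interior maximum of $\varphi-\psi$ we would have $\Delta\varphi\le\Delta\psi\le\Theta(\psi)\le\Theta(\varphi)$, which is impossible. Hence $\psi\ge\varphi\ge\eta\kappa d$. Along the radius that ends at $x_0$ this gives $m\ge c|x-x_0|^2$, contradicting \eqref{flat}.

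Thus $m>0$ on the whole torus. Then $Q$ is a periodic polynomial, and so a constant. This shows that $y\in\mS$, as claimed.

\subsection{Uniform bounds}

We return to the original solution, and proceed in three steps.

\paragraph{The thin region has small volume.}
Let $0\le\chi\le1$ be smooth, compactly supported in $(c_0/2,\infty)$, and equal to $1$ on $[c_0,c_1]$. We will show that $\int\chi(m)\to|\bT|$, and hence that
\begin{equation}\label{thin}
\big|\{m\le c_0/2\}\big|\to0\qquad\text{as }t\to\infty .
\end{equation}
By \eqref{energy}, any sequence of times tending to infinity has a subsequence $t_j$ along which $m$ converges in $L^1$ to some $m_*$. It is enough to prove that $\int\chi(m_*)=|\bT|$.

For any smooth $\beta$ with compact support in $(0,\infty)$,
\[
\left|\frac{d}{dt}\int\beta(m)\right|=\left|\int(\beta-m\beta')\,\nabla\cdot u\right|\le C_\beta\left(\int m|\sigma|^2\right)^{1/2}.
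\]
So for each fixed $T$, \eqref{energy} implies
\begin{equation}\label{frozen}
\sup_{t_j\le t\le t_j+T}\left|\int\beta(m(t))-\int\beta(m_*)\right|\to0\qquad\text{as }j\to\infty .
\end{equation}

Choose $\epsilon_0>0$ with $|\{0<m_*<2\epsilon_0\}|<\delta/4$. This is possible even if $m_*$ vanishes on a large set. Since $\int mH_+\le C$, we can then choose $R\ge k$ such that $|\{m>\epsilon_0,H>R\}|\le\delta/2$ at all times.

For each large integer $N$ set $\epsilon=N^{-k}$ and $T=N^k$. Apply \eqref{frozen} to a function $0\le\beta\le1$ that equals $1$ on $[\epsilon,\epsilon_0]$ and is supported in $(0,2\epsilon_0)$. Apply it also to $\chi$. We obtain an index $j\ge N$ such that, throughout $[t_j,t_j+T]$,
\[
\big|\{\epsilon\le m\le\epsilon_0\}\big|\le\frac\delta2,\qquad
\left|\int\chi(m)-\int\chi(m_*)\right|\le\frac1N .
\]
So \eqref{moment} applies on this interval. As $0\le\int mf_N\le N^k\int mH_+\le CT$, it gives
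\[
\frac1T\int_{t_j}^{t_j+T}dt\int mg_N\le C\,(R^k+1).
\]
The right hand side does not depend on $N$. We can therefore select unit subintervals that satisfy \eqref{good}. By section 3.3 and \eqref{c0}, a subsequence has a limit with values in $[c_0,c_1]$. Hence $\int\chi(m_*)=|\bT|$, and \eqref{thin} follows.

\paragraph{$Z$ is bounded along a sequence of times.}
By \eqref{thin} and $\int mH_+\le C$, there is an $R\geq k$ such that $|\{H>R\}|\le\delta$ at all late times. We may now use \eqref{moment} with $\epsilon=0$ and $N=\infty$. It bounds the long time average of $\int mH_+^k$. So \eqref{v2k} holds, with one constant, on a sequence of intervals $[s_j,s_j+1]$ with $s_j\to\infty$.

It follows that $m$ is bounded and uniformly H\"older continuous on $[s_j+\frac14,s_j+1]$. Together with \eqref{thin}, this forces $m\ge c_0/4$ there when $j$ is large. The flux $mv\otimes v$ is bounded in $L^k$ on these intervals, and $k>p+2$. Duhamel's formula for the second equation of \eqref{bb} then bounds $mv$ at time $s_j+1$. Thus $Z(s_j+1)$ is bounded.

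\paragraph{$Z$ is bounded at all times.}
Let $\tau_j\to\infty$ be any sequence along which $Z$ is bounded. By \eqref{finite} and the local theory, a subsequence of the solutions on $[\tau_j+\frac12,\tau_j+2]$ converges smoothly. By \eqref{energy} the limit has $\sigma=0$. A Killing field on the torus is constant, and the momentum vanishes, so $u=0$. Then \eqref{fluid} shows that $y\in\mS$.

Let $Z_*$ exceed the maximum of $Z$ on static solutions, and also the bound on $Z(s_j+1)$. By what we have just shown, $Z(t)\le Z_*$ implies $Z(t+1)\le Z_*$ for all sufficiently large $t$. Induction from one late time $s_j+1$, with \eqref{finite} to fill in the gaps, bounds $Z$ for all time. This proves (i). It also shows that $u\to0$, and that every late time limit point of $y$ lies in $\mS$.

Statement (ii) is now immediate. The terms omitted in passing from \eqref{memb} to \eqref{Lform} are $h$ times a smooth function of quantities that are bounded for all time. To go further, substitute $(y,v)=\sum_{i=0}^{J}h^i(y_i,v_i)$ into \eqref{memb}. At order $h^i$, $i\geq1$, we obtain the linearization of \eqref{Lform} acting on $(y_i,v_i)$, with a source built from lower orders. This is a linear heat equation whose lower order terms have smooth coefficients, so it can be solved for all $t\ge0$. The remaining error is $O(h^{J+1})$ on any finite time interval.

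\subsection{Convergence to a single static solution}

Static solutions come in continuous families, so we must still exclude an endless drift along $\mS$. We follow the method used for damped wave equations in \cite{HJ}.

We need Theorem 3 of \cite{Simon}. Consider a functional $\mathcal J$ on a compact manifold, whose integrand is analytic in a field and its gradient and uniformly convex in the gradient. The theorem states that, in a $C^{2,\alpha}$ neighbourhood of a critical point with critical value $\mathcal J_*$,
\[
|\mathcal J-\mathcal J_*|^{1-\theta_0}\le C\|\mathcal J'\|_{L^2}\qquad\text{for some }\theta_0\in(0,\tfrac12).
\]
We take $\mathcal J(y)=\int e^y(\frac12|\nabla y|^2-y+1)$, for which $\mathcal J'=-e^yQ$.

At unit mass $F=-\int mQ$. The shifted field $\hat y=y+F$ therefore has $\mathcal J(\hat y)=e^F$ and $Q(\hat y)=Q-\int mQ$. Let $y_*$ be a limit point of our solution, so that $\hat y_*$ is a critical point of $\mathcal J$. Let $\tilde Q$ be $Q$ minus its average over $\bT$. The theorem gives $|F-F(y_*)|^{1-\theta_0}\le C\|\tilde Q\|_{L^2}$ near $y_*$. By (i) we may interpolate between norms, at the cost of an arbitrarily small change in the exponent. So for some $\theta\in(0,\frac12)$
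\begin{equation}\label{LS}
|F-F(y_*)|^{1-\theta}\le C\|\tilde Q\|_{H^{-1}}
\end{equation}
whenever $y(t)$ lies in a small $L^2$ ball about $y_*$.

Now define, for small $\kappa>0$,
\[
G=E-F(y_*)-\kappa\int u\cdot\nabla\Delta^{-2}\tilde Q,\qquad X=\|u\|_{H^1}+\|\tilde Q\|_{H^{-1}} .
\]
From \eqref{fluid}, statement (i) and $\partial_tQ=(\mA+1)\partial_ty$, we have
\[
\|\partial_ty\|_{L^2}+\|\partial_tQ\|_{H^{-2}}+\|\partial_tu-\nabla Q\|_{H^{-1}}\le C\|u\|_{H^1} .
\]
Consequently
\[
\frac{d}{dt}\int u\cdot\nabla\Delta^{-2}\tilde Q\ge c\|\tilde Q\|^2_{H^{-1}}-C\|u\|_{H^1}^2 .
\]
Korn's inequality and $\int mu=0$ give $\|u\|_{H^1}^2\le C\int m|\sigma|^2$. With \eqref{second} we obtain $-\dot G\ge cX^2$. So $G$ decreases, and its limit is zero. If it vanishes at a finite time, the solution is static from then on.

Otherwise we use $G\le|F-F(y_*)|+CX^2$. Inside the ball, \eqref{LS} gives $G^{1-\theta}\le CX$, and so
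\[
-\frac{d}{dt}G^\theta\ge cX\ge c\,\|\partial_ty\|_{L^2} .
\]
Start at a late time $t_0$ at which $y$ is very close to $y_*$. While $y$ stays in the ball its path has length at most $CG(t_0)^\theta$, which is too short to reach the boundary. The whole path therefore has finite length, and $y\to y_*$ in $L^2$. By (i) all derivatives converge as well. This proves (iii).

\section{The end point}

\subsection{Generic end points are stable}

The second variation of $F$ under $\delta m=m\phi$ is $\int m(|\nabla\phi|^2-\phi^2)$. We call a static solution stable if
\begin{equation}\label{stable}
\int m|\nabla\phi|^2\ge\int m\phi^2\qquad\text{whenever }\int m\phi=0 .
\end{equation}
Equivalently, the first nonzero eigenvalue of $-\mA$ is at least $1$. For the uniform brane, \eqref{stable} fails exactly when the torus admits a Gregory-Laflamme mode.

We first show that a static solution that violates \eqref{stable} has a growing mode, using a variational device from \cite{GT}. Put $u=\omega\xi e^{\omega t}$ and $\delta y=\phi e^{\omega t}$ in the linearization of \eqref{fluid}. The first equation gives $m\phi=-\nabla\cdot(m\xi)$. The second is the Euler-Lagrange equation of
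\[
W_\omega(\xi)=\int m\left(\omega^2|\xi|^2+2\omega\,|\partial_{(a}\xi_{b)}|^2+|\nabla\phi|^2-\phi^2\right).
\]
For $\omega>0$ let $\lambda(\omega)$ be the infimum of $W_\omega$ at $\int m|\xi|^2=1$. We have
\[
\int m\phi^2=\int m\,\xi\cdot\nabla\phi\le\frac12\int m\left(|\xi|^2+|\nabla\phi|^2\right).
\]
So $\lambda(1)>0$, and by Korn's inequality and Rellich's theorem the infimum is always attained. The function $\lambda(\omega)-\omega^2$ is concave, and hence continuous. Every smooth $\phi$ with $\int m\phi=0$ arises from some $\xi$, so the failure of \eqref{stable} makes $\lambda$ negative at small $\omega$. Thus $\lambda$ vanishes at some $\omega\in(0,1)$, and the minimizer there is a growing mode.

Now let $\Phi$ be evolution by unit time, acting on $H^s$ data $(m,mv)$ with $m>0$, unit mass and zero momentum. At an unstable static solution $d\Phi$ is compact and has the eigenvalue $e^\omega>1$. The centre stable manifold theorem \cite{HPS} then supplies a neighbourhood of this solution and a closed Lipschitz graph $M$, of finite positive codimension, which contains every forward orbit that stays in the neighbourhood. Countably many such neighbourhoods, with graphs $M_i$, cover the unstable static solutions. All data with an unstable end point therefore lie in the countable union of the closed sets $\Phi^{-j}(M_i)$.

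Suppose that one of these sets had an interior point, which we may take to be smooth. The range of $d\Phi^j$ at that point would lie in the Lipschitz cone of $M_i$, and so would not be dense. But this range is dense. The linearization of \eqref{bb} has the form $\partial_t\xi=\Delta\xi+\partial_a(B_a\xi)$, with smooth matrices $B_a$ and $\int\xi=0$. Let $\zeta$ annihilate the range, and evolve it from $t=j$ to $t=0$ with the adjoint equation
\[
-\partial_t\zeta=\Delta\zeta-B_a^T\partial_a\zeta .
\]
Then $\zeta(0)$ annihilates every $\xi$ of zero mean, so it is constant. Constants solve the adjoint equation, and two solutions of such a parabolic system that agree at the end of their evolution agree throughout \cite{LM}. So $\zeta$ is constant, and acts as zero on our tangent space. Each $\Phi^{-j}(M_i)$ thus has empty interior, which proves (iv).

\subsection{Short circles and black strings}

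Let $\bT$ be rectangular, with sides $L_a$. The first equation of \eqref{diffQ} gives, with no sum on $a$,
\[
\int m|\nabla\partial_ay|^2=\int m(\partial_ay)^2=4\int(\partial_a\psi)^2 .
\]
If $L_a\le2\pi$, this is compatible with \eqref{fisher} and Wirtinger's inequality only if $\partial_a\psi=0$. So the end point is uniform along every such direction. In particular, a linearly stable uniform brane on a rectangular torus attracts all initial data, however large.

Now let $p=1$ and $L>2\pi$. The static equation $Q'=0$ says that the tension $\tau=e^y(1+y'')$ is constant. It is positive, since $\tau\int e^{-y}=L$. As noted in \cite{hydro}, this is a Toda oscillator. With $z=y-\log\tau$,
\[
\tfrac12z'^2+z+e^{-z}-1=\mE .
\]
We compute its period $P(\mE)$ from the classical partition function, a method used for Lotka-Volterra cycles in \cite{Rothe}:
\[
\int_0^\infty d\mE\,P(\mE)\,e^{-\lambda\mE}=\sqrt{\frac{2\pi}\lambda}\;e^\lambda\lambda^{-\lambda}\,\Gamma(\lambda)
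=\frac{2\pi}\lambda\exp\left(\int_0^\infty d\mE\,b(\mE)\,e^{-\lambda\mE}\right).
\]
The second equality is Binet's formula, in which
\[
b(\mE)=\frac1\mE\left(\frac12\coth\frac\mE2-\frac1\mE\right)>0 .
\]
Inverting the Laplace transform gives
\begin{equation}
P(\mE)=2\pi\left(1+\sum_{j\ge1}\frac1{j!}\int_0^\mE b^{*j}\right),
\end{equation}
where $b^{*j}$ is the $j$ fold convolution. As $b$ is positive, bounded and not integrable, $P$ increases strictly from $2\pi$ to infinity.\footnote{As a check, $b(0)=1/12$. At small amplitude $\varepsilon$ we have $\mE\simeq\varepsilon^2/2$, and so $2\pi/P\simeq1-\varepsilon^2/24$. This agrees with equation (3.5) of \cite{phases}.}

Up to translations, $\mS$ therefore consists of the uniform string and of exactly one string with $j$ blobs for each positive integer $j<L/2\pi$. The uniform string violates \eqref{stable}. On the string with $j$ blobs, \eqref{diffQ} shows that $y'$ is an eigenfunction of $-\mA$ with eigenvalue $1$, and it has $2j$ zeros. By Sturm's oscillation theorem, eigenfunctions with the first nonzero eigenvalue on a circle have just two zeros. So \eqref{stable} fails for all $j\ge2$. By (iv), generic data end on the only remaining solution, the string with one blob. This proves (v).

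\section{Discussion}

We have shown that a scaled membrane never leaves the regime in which the reduction of \cite{DMMS} holds, and that it always settles down. For strings we have also answered the question raised in \cite{EST15}: for generic data, configurations with several blobs are transient.

It may seem surprising that the necks cannot thin indefinitely, since the pressure is negative and the viscosity vanishes with $m$. The reason is visible in \eqref{psieq}. There $Q/2$ plays the role of a potential for $\psi$, and confining $\psi$ to part of the torus would take an infinite wall. Once dissipation has stopped, however, $\nabla Q$ is the acceleration of a rigid motion, which has no such wall.

Our argument also covers the AdS black brane equations of \cite{EST15}, for which $\mL v=-\nabla y$ and the undifferentiated $y$ in $Q$ and $F$ changes sign. The square in \eqref{maxp} becomes $|\nabla y+v/(1+t)|^2$. In \eqref{dtf}, $3\nabla\cdot v$ becomes $-\nabla\cdot v$ and $v\cdot\nabla H$ changes sign. In \eqref{psieq} the logarithm changes sign. The inequalities drawn from these three equations are unaffected. The second equation of \eqref{diffQ} now gives $\partial_e^2y\ge0$, so $\mS$ contains only the uniform brane. Sections 2.2 to 3.4 then show that every solution is uniformly bounded and converges to this brane. These equations are the isothermal quantum Navier-Stokes equations. We thus obtain, in the isothermal case and in every dimension, the uniform lower bound on the density asked for in \cite{HM}.

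Our results have a definite scope. They concern the limit $D\to\infty$ at fixed scaled size of the torus, and our bounds are not uniform in that size. Statement (ii) controls the error in the membrane equations. We have not proved that an exact solution of \eqref{memb}, or of Einstein's equations, stays close to the scaled solution at finite $D$. For $p\ge2$ we have not classified the solutions of \eqref{stable}, so we do not determine which pattern of blobs is selected.

It would be interesting to settle that last question, which has been explored numerically in \cite{RV}. It would also be interesting to find an analogue of \eqref{maxp} for the charged black brane equations of \cite{hydro}.

\end{document}
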